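# A short proof of the critical mass theorem for a model of cell motion with boundary signal production

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meunier and Souplet proved that the no-flux problem for $c_t=\nabla\cdot(\nabla c-c\int_{\partial\Omega}c\,\nu\,d\sigma)$ has critical mass $1$ in every dimension. Their proof of global existence rests on a scale-critical $\varepsilon$-regularity theorem. We replace it by one integration by parts against an interior cutoff, which bounds the drift by the entropy dissipation. The resulting proof is self-contained and covers integrable data, the critical mass, nonconvex domains and cylinders. It also gives convergence at the critical mass.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be either a bounded smooth domain or a cylinder $(0,L)\times B$, where $B\subset\mathbb R^{n-1}$ is a ball. Let $\Gamma$ be the smooth part of $\partial\Omega$ and $\nu$ the outer normal. Unmarked integrals and the norms $\|\cdot\|_p$ are taken over $\Omega$. We study

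$$
c_t=\nabla\cdot J\ \text{ in }\Omega,\qquad J\cdot\nu=0\ \text{ on }\Gamma,\qquad c(0)=c_0, \tag{1}
$$

where

$$
J=\nabla c-Ac,\qquad A=A[c]=\int_{\partial\Omega}c\,\nu\,d\sigma=\int\nabla c .
$$

As in [MS], a *classical solution* on $[0,T)$ is a function

$$
c\in C([0,T);L^1(\Omega))\cap C^{2,1}((\Omega\cup\Gamma)\times(0,T))\cap C^{1,0}(\overline\Omega\times(0,T))
$$

with $c(0)=c_0$ that satisfies the equation and the boundary condition pointwise. We write $M=\int c_0$.

### Previous results

On the half-line, the threshold $M=1$ was found by Calvez, Hawkins, Meunier and Voituriez [CMV, CHMV]. They constructed global weak solutions for $M\le1$ and data with finite entropy and first moment. For $M=1$ and finite second moment, they proved convergence to an exponential. A variant on an interval is treated in [EMV].

The best known result for (1) is the critical mass theorem of Meunier and Souplet.

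- **[MS, Theorem 3].** If $0\le c_0\in L^1(\Omega)$ and $M\le1$, the maximal classical solution is global, and $\sup_{t\ge\varepsilon}\|c(t)\|_\infty<\infty$ for every $\varepsilon>0$. If $M<1$, it converges uniformly to $M/|\Omega|$.
- **[MS, Theorem 5(i)].** On an interval or a cylinder, the solution blows up in finite time if $M>1$ and $0\le c_0\in C^1(\overline\Omega)$ is axisymmetric, with $\partial_1c_0\le0$ and $\partial_1c_0\not\equiv0$.

To our knowledge, theirs is the only existing proof. For the first statement it uses heat kernel bounds and smoothing estimates in fractional Sobolev spaces (§3), a scale-critical local theory (§4), $\varepsilon$-regularity in a sum of two function spaces (§6), and an appendix on parabolic regularity in cylinders.

### Results

**Theorem A.** *Let $0\le c_0\in L^1(\Omega)$ and $M\le1$. Then (1) has a classical solution, and every classical solution extends to $[0,\infty)$. Every global classical solution has the following properties.*

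1. *For each $\varepsilon>0$, $\ \sup_{t\ge\varepsilon}\|c(t)\|_{C^2(\overline\Omega)}<\infty$.*
2. *If $M<1$, then $c(t)\to M/|\Omega|$ uniformly as $t\to\infty$.*
3. *If $M=1$, then $c(t)$ converges uniformly to the unique function of the form $e^{\alpha+\xi\cdot x}$ with mass $1$ and first moment $\int xc_0$.*

**Theorem B.** *Let $\Omega=(0,L)$ or $\Omega=(0,L)\times B$. Let $0\le c_0\in L^2(\Omega)$ and $M>1$. Suppose that*

$$
W_0(s)=\int_{\Omega\cap\{x_1<s\}}c_0\,dx-\frac{Ms}{L}
$$

*is nonnegative and not identically zero on $[0,L]$. Then (1) has a unique maximal classical solution in $C([0,T);L^2(\Omega))$. It satisfies $T<\infty$ and $\|c(t)\|_2\to\infty$ as $t\to T$.*

Theorem A contains [MS, Theorem 3]. Theorem B contains [MS, Theorem 5(i)], whose hypotheses make $W_0$ concave and nonzero, with $W_0(0)=W_0(L)=0$.

Uniqueness for data that are merely integrable is a separate result, [MS, Theorem 1]. We neither use nor reprove it, since Theorem A applies to every classical solution. No result of [MS] is used below.

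### What is new

The main novelty is the proof. Since $A$ does not depend on $x$, it can be read off in the interior of the domain:

$$
A\int\varphi c=-\int c\,\nabla\varphi-\int\varphi J\qquad\text{for all }\varphi\in C_c^\infty(\Omega). \tag{2}
$$

Bounded entropy keeps half of the mass away from the boundary, and the entropy dissipation controls $\|J\|_1^2$. So (2) bounds $A$ in $L^2$ on time intervals of fixed length, and the ordinary energy estimate does the rest. The same inequality constructs solutions from $L^1$ data, so a local theory is needed only in the subcritical space $L^2$.

Three conclusions go beyond [MS]: convergence at $M=1$, $C^2$ regularity up to the edges of a cylinder, and blow-up without symmetry or monotonicity.

Several ideas are borrowed. Entropy decay and the first moment are used in both [CHMV] and [MS]. On the half-line, [CHMV, §2.2.1] bounds the drift in $L^2$ at critical mass by a one-dimensional nonlinear trace inequality. That such a bound propagates $L^p$ norms is observed, for other purposes, in [MS, Lemma 5.4]. We also use Nash's smoothing argument [N] and the parameter trick for time regularity [An].

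### Standard tools

We use the following textbook facts.

**(S1) Trace, Sobolev and Nash inequalities.** On a bounded Lipschitz domain there are $C,\kappa>0$ such that

$$
\|u\|_{L^2(\partial\Omega)}^2\le C\|u\|_2\|u\|_{H^1},\qquad
\|u\|_{1+1/n}\le C\|u\|_{W^{1,1}},\qquad
\kappa\|u\|_2^{2+4/n}\le\|u\|_{H^1}^2\|u\|_1^{4/n}.
$$

**(S2) The linear heat equation** (Lions' theorem [B, Theorem 10.9] and the energy estimate). Let $X_T=C([0,T];L^2)\cap L^2(0,T;H^1)$. Given $u_0\in L^2$ and a vector field $F\in L^2(\Omega\times(0,T))$, there is a unique $u\in X_T$ with $u(0)=u_0$ and

$$
\frac d{dt}\int u\psi=-\int(\nabla u-F)\cdot\nabla\psi\qquad\text{for all }\psi\in H^1. \tag{3}
$$

For $T\le1$ we have $\|u\|_{X_T}\le K(\|u_0\|_2+\|F\|_{L^2})$, with $K\ge1$ independent of $T$. Complex values are allowed.

**(S3) Elliptic regularity** [ADN]. On a smooth bounded domain, or a smooth compact manifold with boundary, the Neumann resolvent $(1-\Delta)^{-1}$ is bounded from $L^p$ to $W^{2,p}$ for $2\le p<\infty$, and from $C^{\gamma}$ to $C^{2,\gamma}$ for $0<\gamma<1$.

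The same follows for the cylinder. Even reflection in the flat ends preserves $L^p$ and $C^\gamma$, and gives the Neumann problem on the smooth manifold $(\mathbb R/2L\mathbb Z)\times\overline B$.

**(S4) Strong maximum principle and Hopf's lemma** [PW, Chapter 3]. Let $v\ge0$ solve $v_t=\Delta v+b\cdot\nabla v+qv$ classically in a smooth domain, with locally bounded coefficients and $\partial_\nu v=0$. If $v$ vanishes at a point of the closed domain at a positive time, it vanishes identically at that time.

## 2. Local solutions in $L^2$

A *weak solution* on $[0,T]$ is a function $c\in X_T$ that satisfies (3) with $u=c$ and $F=A[c]c$.

**Lemma 1.** *Weak solutions are determined by their initial data. For every $R>0$ there is $\tau=\tau(R)\in(0,1]$ such that each $c_0$ with $\|c_0\|_2\le R$ has a weak solution on $[0,\tau]$, with $\|c\|_{X_\tau}\le2KR$.*

*This solution lies in $C^\infty((0,\tau);C^2(\overline\Omega))$, and hence is classical. On each compact subinterval of $(0,\tau)$, the $C^2(\overline\Omega)$ norms of $c$ and $c_t$ are bounded uniformly over $\|c_0\|_2\le R$.*

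*Proof.* **Existence and uniqueness.** The trace inequality gives $|A[u]|^2\le C\|u\|_2\|u\|_{H^1}$. Therefore

$$
\|A[u]\,w\|_{L^2(\Omega\times(0,T))}\le CT^{1/4}\|u\|_{X_T}\|w\|_{X_T}. \tag{4}
$$

With (S2), this gives uniqueness on short time intervals, and then on every interval by iteration.

For complex $\lambda$ with $|\lambda-1|\le1/(4K)$, let $\Phi_\lambda(u)$ be the solution of (3) with initial value $c_0$ and

$$
F=(1-\lambda)\nabla u+\lambda A[u]u .
$$

Then $\|\Phi_\lambda(0)\|_{X_\tau}\le KR$. By (4), the Lipschitz constant of $\Phi_\lambda$ on the ball of radius $2KR$ in $X_\tau$ is at most $\frac14+8CK^2R\tau^{1/4}$. Choose $\tau$ so that this is at most $\frac12$. Then $\Phi_\lambda$ has a fixed point $u_\lambda$ in the ball, and $c=u_1$ is the required solution.

**Regularity in time.** The Picard iterates starting from $0$ are polynomials in $\lambda$ and converge uniformly. Hence $\lambda\mapsto u_\lambda\in X_\tau$ is holomorphic. For real $\lambda$, the function $u_\lambda$ solves (1) with the flux multiplied by $\lambda$. By uniqueness, $u_\lambda(t)=c(\lambda t)$ wherever both sides are defined. Thus $c$ is smooth from $(0,\tau)$ to $L^2$, and

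$$
t^k\partial_t^kc=\partial_\lambda^ku_\lambda\big|_{\lambda=1}.
$$

By Cauchy's estimate, the right side has norm at most $2KR\,k!\,(4K)^k$ in $L^2(0,\tau;H^1)$. As $k$ is arbitrary, $c\in C^\infty((0,\tau);H^1)$. In particular $A(t)$ is smooth.

**Regularity in space.** Put $v=e^{-A(t)\cdot x}c$, so that $J=e^{A\cdot x}\nabla v$. Testing the equation at each fixed time with $e^{-A\cdot x}\psi$ gives, in the weak sense,

$$
v_t=\Delta v+A\cdot\nabla v-(A'\cdot x)v,\qquad\partial_\nu v=0. \tag{5}
$$

Equivalently,

$$
v=(1-\Delta)^{-1}\big[A\cdot\nabla v+(1-A'\cdot x)v-v_t\big].
$$

By (S3), if $v\in C^\infty((0,\tau);W^{1,p})$ with $2\le p<\infty$, then $v\in C^\infty((0,\tau);W^{2,p})$. Starting from $p=2$ and using Sobolev embedding finitely many times, we get $v\in C^\infty((0,\tau);C^{1,\gamma}(\overline\Omega))$. The Hölder part of (S3) then gives $v\in C^\infty((0,\tau);C^{2,\gamma}(\overline\Omega))$. On a compact time interval, every bound in this argument depends on $c_0$ only through $R$. ∎

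**Lemma 2.** *Let $c$ be a classical solution on $[0,T)$ with $c_0\ge0$. Then $c$ is a weak solution on compact subintervals of $(0,T)$, belongs to $C^\infty((0,T);C^2(\overline\Omega))$, and has constant mass $M$. If $M=0$, it vanishes. If $M>0$, it is positive on $\overline\Omega\times(0,T)$.*

*Proof.* Integration by parts gives the weak formulation, integrated in time, for $\psi\in C^1(\overline\Omega)$, and density extends it to $H^1$. In a cylinder, first multiply $\psi$ by a cutoff vanishing within distance $\delta$ of the edges. Its gradient can be taken to be $O(\delta)$ in $L^1$, and $J$ is bounded, so the cutoff disappears as $\delta\to0$. Smoothness now follows from Lemma 1.

For $\beta$ smooth on the range of $c$, we therefore have

$$
\frac d{dt}\int\beta(c)=-\int\beta''(c)\,\nabla c\cdot(\nabla c-Ac). \tag{6}
$$

In particular, mass is conserved. For $\beta(r)=\sqrt{r^2+\delta^2}$, the right side is at most

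$$
\tfrac14|A|^2\int c^2\beta''(c)\le\tfrac14|A|^2|\Omega|\,\delta .
$$

Integrate over $[s,t]$, let $\delta\to0$, and then let $s\to0$. This gives $\|c(t)\|_1\le M=\int c(t)$, so $c\ge0$.

If $M>0$, strict positivity follows from (S4) applied to (5). In a cylinder we apply it to the even reflection of $v$. This reflection is $C^{2,1}$ because $\partial_1v=0$ on the flat ends, and it solves an equation with locally bounded coefficients. ∎

## 3. Global bounds and convergence

The case $M=0$ is settled by Lemma 2. In this section and the next, $0<M\le1$. A *cutoff* is a function $\varphi\in C_c^\infty(\Omega)$ with $0\le\varphi\le1$.

Let $c$ be a classical solution with $c_0\ge0$. For $t>0$ define the entropy

$$
H(t)=\int(1+c\log c).
$$

The integrand exceeds $\frac12$, so $H\ge|\Omega|/2$. Since $\int J=(1-M)A$, identity (6) and the Cauchy–Schwarz inequality give

$$
-H'=\int\frac{(J+Ac)\cdot J}{c}=\int\frac{|J|^2}{c}+(1-M)|A|^2\ \ge\ \|J\|_1^2 . \tag{7}
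$$

**Lemma 3 (key inequality).** *Let $\varphi$ be a cutoff. At every positive time at which $\int\varphi c\ge M/2$,*

$$
|A|^2\le\|\nabla c\|_1^2\le8\|\nabla\varphi\|_\infty^2-18H'. \tag{8}
$$

*Proof.* By (2), $M|A|\le2\|\nabla\varphi\|_\infty+2\|J\|_1$. Hence

$$
|A|\le\|\nabla c\|_1\le\|J\|_1+M|A|\le2\|\nabla\varphi\|_\infty+3\|J\|_1 .
$$

Square this and use (7). ∎

**Proposition 4.** *The solution $c$ extends to $[0,\infty)$. If $t_0,\varepsilon>0$ and $H(t_0)\le h$, then*

$$
\|c(t)\|_{C^2(\overline\Omega)}+\|c_t(t)\|_{C^2(\overline\Omega)}\le C(\Omega,M,h,\varepsilon)\qquad\text{for }t\ge t_0+2\varepsilon .
$$

*Proof.* By Lemmas 1 and 2, $c$ has a unique maximal extension, defined on some interval $[0,T)$. Let $t_0\in(0,T)$ and $H(t_0)\le h$. By (7), $H\le h$ on $[t_0,T)$.

Put $\ell=e^{4h/M}$ and choose a cutoff with $\int(1-\varphi)\le M/(4\ell)$. Splitting $\Omega$ into $\{c\le\ell\}$ and $\{c>\ell\}$ gives

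$$
\int(1-\varphi)c\le\ell\int(1-\varphi)+\frac h{\log\ell}\le\frac M2\qquad\text{on }[t_0,T).
$$

So (8) applies, and

$$
\int_s^{s+\varepsilon}|A|^2\,dt\le8\varepsilon\|\nabla\varphi\|_\infty^2+18h\qquad(t_0\le s<T-\varepsilon). \tag{9}
$$

Let $y=\|c\|_2^2$. By (6), Young's inequality and Nash's inequality,

$$
y'\le-\|\nabla c\|_2^2+|A|^2y\le-\kappa y^{1+2/n}+(1+|A|^2)y .
$$

Thus $z(t)=y(t)\exp\big(-\int_s^t(1+|A|^2)\big)$ satisfies $z'\le-\kappa z^{1+2/n}$ for $t\ge s$. It follows that $z(s+\varepsilon)\le(2\kappa\varepsilon/n)^{-n/2}$. With (9), this gives

$$
\|c(t)\|_2\le R=R(\Omega,M,h,\varepsilon)\qquad(t_0+\varepsilon\le t<T).
$$

If $T$ were finite, we could take $\varepsilon<T-t_0$ and apply Lemma 1 at a time close to $T$ to continue $c$ past $T$. Hence $T=\infty$. For $t\ge t_0+2\varepsilon$, the stated bound follows from Lemma 1 started at time $t-\min\{\varepsilon,\tau(R)/2\}$. ∎

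This proves the extension statement and part 1 of Theorem A.

**Proof of parts 2 and 3.** On $[1,\infty)$, the function $\|J(t)\|_1$ is Lipschitz by Proposition 4 and square integrable by (7). It therefore tends to $0$.

The orbit $\{c(t):t\ge1\}$ is precompact in $C^1(\overline\Omega)$. Every limit point $u$ as $t\to\infty$ has mass $M$ and satisfies $\nabla u=\xi u$, where $\xi=A[u]$. Hence $u=e^{\alpha+\xi\cdot x}$, and integrating $\nabla u=\xi u$ gives $\xi=M\xi$.

If $M<1$, then $\xi=0$ and $u=M/|\Omega|$.

If $M=1$, then $\frac d{dt}\int xc=-\int J=0$, so $\int xu=\int xc_0$. Let $w$ be any exponential of the same form with the same mass and first moment. Since $\log u-\log w$ is affine,

$$
\int(u-w)(\log u-\log w)=0,
$$

which forces $u=w$.

In both cases the limit point is unique, so $c(t)$ converges to it. ∎

## 4. Existence for integrable data

To finish the proof of Theorem A, we construct a solution for $c_0\in L^1$.

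Choose nonnegative $c_0^k\in L^2$ of mass $M$ with $c_0^k\to c_0$ in $L^1$. By Lemma 1 and Proposition 4, they have global classical solutions $c^k$. Fix a cutoff $\varphi$ with $\int\varphi c_0>3M/4$. Discarding finitely many terms, we may assume that $\int\varphi c_0^k\ge3M/4$ for all $k$.

Let $t_k\in(0,1]$ be maximal such that $\int\varphi c^k\ge M/2$ on $[0,t_k]$. Write $A_k$ and $H_k$ for the drift and entropy of $c^k$, and put $N_k=1+\|\nabla c^k\|_1$. Constants below do not depend on $k$.

**Step 1: a bound independent of the initial entropy.** By Jensen's inequality for the probability measure $c^k\,dx/M$ and the Sobolev inequality,

$$
H_k\le|\Omega|+Mn\log\Big(\frac1M\int(c^k)^{1+1/n}\Big)\le C(1+\log N_k)\le CN_k^{1/4}.
$$

On $(0,t_k)$, inequality (8) gives $N_k^2\le C(1-H_k')$. Combining the two,

$$
N_k^{3/2}=\frac{N_k^2}{N_k^{1/2}}\le C\,\frac{1-H_k'}{H_k^2}=\frac C{H_k^2}+C\Big(\frac1{H_k}\Big)'.
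$$

Since $0<1/H_k\le2/|\Omega|$, we obtain $\int_0^{t_k}N_k^{3/2}\,dt\le C$. By Hölder's inequality,

$$
\int_0^tN_k\,ds\le Ct^{1/3}\qquad(0<t\le t_k). \tag{10}
$$

Next,

$$
\Big|\frac d{dt}\int\varphi c^k\Big|=\Big|\int c^k(\Delta\varphi+A_k\cdot\nabla\varphi)\Big|\le CN_k .
$$

So either $t_k=1$ or $M/4\le Ct_k^{1/3}$. In both cases $t_k\ge t_*$ for some $t_*>0$ independent of $k$.

**Step 2: passage to the limit.** Since $H_k$ is nonincreasing and $H_k\le CN_k$, estimate (10) gives $H_k(t)\le C/t$ for $0<t\le t_*$. Proposition 4 therefore bounds $c^k$ and $c^k_t$ in $C^2(\overline\Omega)$ on each interval $[\varepsilon,\infty)$, uniformly in $k$.

By the Arzelà–Ascoli theorem, a subsequence converges in $C^1(\overline\Omega)$, locally uniformly in $t>0$. The limit $c$ is nonnegative, has mass $M$, and is a weak solution on compact subintervals of $(0,\infty)$. By Lemma 1, it lies in $C^\infty((0,\infty);C^2(\overline\Omega))$ and satisfies the equation and the boundary condition pointwise.

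**Step 3: the initial value.** Let $\zeta$ be any cutoff. The function $w=\zeta c^k$, extended by zero, satisfies on $\mathbb R^n$

$$
w_t-\Delta w+A_k\cdot\nabla w=c^k(A_k\cdot\nabla\zeta-\Delta\zeta)-2\nabla\zeta\cdot\nabla c^k .
$$

The right side has $L^1$ norm at most $C_\zeta N_k$. Translation by $\int_0^tA_k\,ds$ removes the drift on the left, and by (10) this vector has length at most $Ct^{1/3}$ for $t\le t_*$.

Apply Duhamel's formula for the heat semigroup $e^{t\Delta}$ on $\mathbb R^n$, use (10), and let $k\to\infty$. For $0<t\le t_*$ this gives

$$
\|\zeta(c(t)-c_0)\|_1\le C_\zeta t^{1/3}+\sup_{|a|\le Ct^{1/3}}\big\|\big(e^{t\Delta}(\zeta c_0)\big)(\cdot-a)-\zeta c_0\big\|_{L^1(\mathbb R^n)} .
$$

The right side tends to $0$ as $t\to0$. Finally, $c(t)$ and $c_0$ are nonnegative and have the same mass, so

$$
\|c(t)-c_0\|_1=2\int(c_0-c(t))_+\le2\|\zeta(c(t)-c_0)\|_1+2\int(1-\zeta)c_0 .
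$$

Letting $t\to0$ and then $\zeta\uparrow1$ shows that $c(t)\to c_0$ in $L^1$. This completes the proof of Theorem A. ∎

## 5. Sharpness: proof of Theorem B

A classical solution that is continuous in $L^2$ at $t=0$ is a weak solution up to $t=0$. Indeed, Lemma 1 started at times $s\downarrow0$ bounds it in $L^2_tH^1_x$ near $t=0$. So Lemma 1 gives a unique maximal solution in this class, and shows that $\|c(t)\|_2\to\infty$ as $t\to T$ if $T<\infty$. Suppose, for a contradiction, that $T=\infty$.

**Reduction to one dimension.** Test functions depending only on $x_1$ show that $\int_Bc\,dx'$ is a weak solution of (1) on $(0,L)$, with the same $M$ and $W_0$. We may therefore assume $n=1$. The function $W(x,t)=\int_0^xc(y,t)\,dy-Mx/L$ satisfies

$$
W_t=W_{xx}-AW_x-\frac{AM}L,\qquad W(0,t)=W(L,t)=0, \tag{11}
$$

and $A=W_x(L,t)-W_x(0,t)$.

**The signs $W\ge0$ and $A\le0$.** As in [MS, §7], consider the modified problem with drift $-|A[u]|$ in place of $A[u]$. Since $\big||A[u]|-|A[w]|\big|\le|A[u-w]|$, the contraction argument of Lemma 1, with $\lambda=1$, gives a solution $\hat c\in X_\tau$ with initial value $c_0$.

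The corresponding function $\hat W$ solves (11) with $A$ replaced by $b=-|A[\hat c]|\le0$. Put $\hat W_-=\max(-\hat W,0)$ and multiply the equation by $-\hat W_-$. The transport term integrates to zero, so

$$
\frac12\frac d{dt}\|\hat W_-\|_2^2=-\|\partial_x\hat W_-\|_2^2+\frac{bM}L\int\hat W_-\le0 .
$$

Thus $\hat W\ge0$, and hence $A[\hat c]=\hat W_x(L,t)-\hat W_x(0,t)\le0$ for almost every $t$. So $\hat c$ solves the original problem, and $\hat c=c$ on $[0,\tau]$ by uniqueness. Since $\|c(t)\|_2$ is bounded on bounded time intervals, repeating this step gives $W\ge0$ and $A\le0$ for all $t>0$.

**The contradiction.** Let $P(t)=\int W$. By (11), $P'=(1-M)A\ge0$, so

$$
0<P(0)\le P(t)\le ML .
$$

Also $P\le L^{3/2}\|W_x\|_2$. Multiplying (11) by $2W$ and using $A=-P'/(M-1)$, we get

$$
\frac d{dt}\Big(\int W^2-\frac{M}{L(M-1)}P^2\Big)=-2\int W_x^2\le-\frac{2P(0)^2}{L^3}<0 .
$$

The quantity in parentheses is bounded below, so this cannot hold for all $t>0$. Hence $T<\infty$. ∎
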